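\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\fun}{\mathtt{fun}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}

\title{Functionality of Geometric Intersection Graphs}
\author{Claude}
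\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has functionality at most $k$ if each of its induced subgraphs has a vertex whose adjacencies can be read off from those of at most $k$ other vertices. We determine when intersection graphs of copies of a convex body $K\subset\R^d$ have bounded functionality. For translates, this happens if and only if $d=1$ or $K$ is a planar polygon. For homothets, it happens if and only if $d=1$. In particular, functionality is bounded for unit squares and unbounded for rectangles, which settles the two planar cases left open by Dallard, Lozin, Milani\v{c}, \v{S}torgel and Zamaraev. We also show that the maximum functionality on $n$ vertices is $(\log n)^{d-1+o(1)}$ for boxes in $\R^d$, $d\geq 2$, and $\Theta(n^{1/3})$ for unit disks.
\end{abstract}

\section{Introduction}\label{sec:intro}

Geometry and width parameters are two of the main sources of well-behaved graph classes. It is natural to ask how they are related, that is, which shapes give intersection graphs on which a given parameter is bounded. For most width parameters the question has a short answer, since they are unbounded already on interval graphs.

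Functionality is a parameter for which the answer is less clear. It arose in the study of adjacency labeling and of the number of graphs in hereditary classes \cite{ACLZ15,AAL21}. A graph $G$ has $\fun(G)\leq k$ if in each induced subgraph some vertex has its adjacencies determined by those of at most $k$ others. Classes of bounded degeneracy, bounded twin-width or bounded symmetric difference all have bounded functionality.

For arbitrary $n$-vertex graphs, Dvo\v{r}\'ak et al.\ \cite{DFOPSV23} proved the upper bound $O(\sqrt{n\log n})$ and gave examples with functionality $\Omega(\sqrt n)$. Sylvester, Zamaraev and Zhukovskii \cite{SZZ24} found the order of the functionality of $G(n,p)$ for all $p$. Much less was known for geometric graphs. Functionality is bounded for unit interval graphs and permutation graphs \cite{AAL21}. Dallard, Lozin, Milani\v{c}, \v{S}torgel and Zamaraev \cite{DLMSZ23} showed that it is at most $8$ for interval graphs and unbounded for boxes in $\R^3$. They left the plane open, and singled out unit squares as a challenging special case.

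\subsection{Our Contribution \& Discussion}

For a convex body $K\subset\R^d$, let $\cT(K)$ be the class of intersection graphs of translates of $K$, and let $\cH(K)$ be the corresponding class for homothets. For a class $\cC$, write $\fun_{\cC}(n)$ for the largest functionality of an $n$-vertex graph in $\cC$. Our main result is a classification that covers every convex body in every dimension.

\begin{theorem}[Main]\label{thm:main}
Let $K\subset\R^d$ be a convex body.
\begin{enumerate}[(i)]
\item $\cT(K)$ has bounded functionality if and only if $d=1$, or $d=2$ and $K$ is a polygon.
\item $\cH(K)$ has bounded functionality if and only if $d=1$.
\end{enumerate}
In each of the unbounded cases, the class $\cC$ in question satisfies $\fun_\cC(n)=\Omega(\log n/\log\log n)$.
\end{theorem}

Thus unit squares have bounded functionality, while squares of arbitrary sizes and unit cubes in $\R^3$ do not. No regularity of the boundary of $K$ is assumed.

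For boxes and for unit disks we also find the rate of growth. Let $\cB_d$ be the class of intersection graphs of axis-parallel boxes in $\R^d$, and let $\cU$ be the class of unit disk graphs.

\begin{theorem}\label{thm:boxes}
For every fixed $d\geq2$,
\[
\Omega\left(\Big(\frac{\log n}{\log\log n}\Big)^{d-1}\right)\;\leq\;\fun_{\cB_d}(n)\;\leq\;O\left(\log^{d-1}n\right).
\]
\end{theorem}

\begin{theorem}\label{thm:disks}
$\fun_{\cU}(n)=\Theta(n^{1/3})$.
\end{theorem}

The construction in \cite{DLMSZ23} gives $\Omega(\log n/\log\log n)$ for boxes in $\R^3$. Theorem~\ref{thm:boxes} attains this bound in the plane and squares it in $\R^3$.

We should say what is not achieved here. The two bounds in Theorem~\ref{thm:boxes} differ by a factor $(\log\log n)^{d-1}$. Also, our results concern geometric classes only. They do not determine how long adjacency labels must be for a general class of bounded functionality, which is the question behind the parameter, and they do not address the problem in \cite{SZZ24} on the maximum over all graphs.

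\subsection{Proof Strategies}\label{sec:strategy}

A vertex $v$ is a function of a set $S$ when $S$ tells apart every neighbour of $v$ from every non-neighbour. All our proofs are phrased in terms of such pairs.

\paragraph{Upper bounds.}
A box that lies to the right of a box $x$ misses every box whose right side comes before that of $x$. So, for each of the $2d$ sides, it suffices to cover the neighbourhood of $x$ by boxes that come earlier in the order given by that side. We show that this is cheap on average for any order (Lemma~\ref{lem:cover}).

For translates of a polygon we work inside a small square, where only two sides of any translate matter. Telling apart a neighbour from a non-neighbour then takes a helper vertex satisfying three linear inequalities. In the plane one of the three follows from the other two, and hence few vertices lack a helper (Claim~\ref{clm:helper}). For unit disks we combine a cutting of the plane with an orientation lemma of Haussler.

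\paragraph{Lower bounds via pillars.}
There are $K_{2,2}$-free incidence graphs of points and rectangles with large minimum degree, and these have large functionality \cite{DLMSZ23}. In an intersection graph, however, the rectangles also meet one another, and this can make the points easy. A rectangle meets two crossing rectangles exactly when it meets their intersection, so a point may be a function of two rectangles through it.

We avoid this by using boxes that are unbounded from below, which we call pillars. Two pillars with the same base and different heights meet the same pillars, so only points can tell them apart. The difficulty is that every vertex must be hard, including those added to make other vertices hard. We arrange four kinds of objects in a cycle, each making the previous kind hard. Three of the four links multiply the number of objects by a polylogarithmic factor. The fourth link uses a digital net, and recovers more than the other three lose. The same configuration can be drawn with boxes, with homothets of any polygon, and with translates of any polytope of dimension at least three.

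\paragraph{Lower bounds via doubling.}
For the remaining bodies we start from a graph with large degrees and small codegrees, drawn so that its edges are tangencies. We replace each vertex by two nearby copies, which interlace along every edge. A hypercube works for every planar body that is not a polygon. For disks we can use a point--line configuration with many incidences.

\subsection{Related Extremal Problems}

The exponents in Theorems~\ref{thm:boxes} and~\ref{thm:disks} are those of two incidence problems. For points and boxes, $K_{2,2}$-free configurations with a superlinear number of incidences go back to Chazelle \cite{Cha90}; see also \cite{BCSTT21} and the upper bounds of Chan and Har-Peled \cite{CH23}. For points and lines, the exponent $1/3$ is that of the Szemer\'edi--Trotter theorem.

Several of our ingredients are classical. These are Faure's net \cite{Fau82}, the dyadic decomposition used in range trees, Elekes's point--line grid \cite{Ele02}, and the approximation of half-planes by unit disks (see \cite{KM12}). Our proof for polygons extends the argument with strips that was used for interval graphs in \cite{DLMSZ23}.

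\section{Preliminaries}\label{sec:pre}

We write $[k]=\{1,\dots,k\}$.

\paragraph{Functionality.}
Let $G$ be a graph. A vertex $v$ is a \emph{function of} $S\subseteq V(G)\setminus\{v\}$ if, for $z\notin S\cup\{v\}$, whether $z$ is adjacent to $v$ depends only on $N(z)\cap S$. The \emph{functionality} $\fun(G)$ is the least $k$ such that every non-empty induced subgraph $H$ of $G$ has a vertex that is a function, in $H$, of at most $k$ vertices. It does not increase on passing to an induced subgraph. Any vertex is a function of its neighbourhood.

A vertex $w$ \emph{distinguishes} a pair $\{a,b\}$ of vertices if $w\notin\{a,b\}$ and $w$ is adjacent to exactly one of $a,b$. It \emph{breaks} the pair if it distinguishes the pair or belongs to it. The following restates the definition (cf.\ \cite[Section 2]{SZZ24}).

\begin{observation}\label{obs:pairs}
A vertex $v$ is a function of $S$ if and only if every pair distinguished by $v$ is broken by some vertex of $S$.
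\end{observation}

\begin{observation}\label{obs:witness}
Suppose that every vertex $v$ of $G$ distinguishes $m$ pairs such that each vertex other than $v$ breaks at most $c$ of them. Then $\fun(G)\geq m/c$.
\end{observation}

\paragraph{Geometry.}
A \emph{convex body} is a compact convex set with non-empty interior. A \emph{homothet} of $K$ is a set $x+\lambda K$ with $\lambda>0$. Boxes are closed and axis-parallel. The translates $x+K$ and $y+K$ meet if and only if $x-y$ lies in the \emph{difference body} $B=K-K$, a convex body symmetric about the origin. So we describe a graph in $\cT(K)$ by a finite family of points, two of which are adjacent when their difference lies in $B$.

The body $B$ is a polytope if and only if $K$ is. Indeed, the support function of $B$ is the sum of those of $K$ and $-K$. If a sum of two convex functions is linear on a convex cone, then so is each summand.

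We use three known results.

\begin{theorem}[Klee \cite{Kle59}]\label{thm:klee}
Let $d\geq3$. If all two-dimensional sections of a convex body in $\R^d$ through a fixed interior point are polygons, then the body is a polytope.
\end{theorem}

The \emph{one-inclusion graph} of a family $\mathcal F$ of subsets of a finite set has vertex set $\mathcal F$. Two sets are adjacent if they differ in exactly one element, called the \emph{direction} of the edge.

\begin{lemma}[Haussler \cite{Hau95}]\label{lem:haussler}
If $\mathcal F$ has VC-dimension at most $D$, then its one-inclusion graph has an orientation with all out-degrees at most $D$.
\end{lemma}

\begin{lemma}[Cutting lemma for circles; see \cite{CF90,CEGSW90,Mat02}]\label{lem:cutting}
Given $n$ circles in the plane and $1\leq r\leq n$, there are $O(r^2)$ connected open sets whose closures cover the plane and each of which meets $O(n/r)$ of the circles.
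\end{lemma}

\section{Upper Bounds}\label{sec:upper}

The classes we consider are hereditary, so in each case it is enough to find one vertex that is a function of few others.

\subsection{Boxes}

\begin{lemma}\label{lem:cover}
Let $X$ and $Y$ be finite families of boxes in $\R^d$ with corners in $\{0,\dots,2^\ell-1\}^d$, and let $X$ be linearly ordered. Then there are sets $U(x)\subseteq X$ and $E(x)\subseteq Y$, for $x\in X$, such that
\begin{enumerate}[(a)]
\item every member of $U(x)$ precedes $x$;
\item every $y\in Y$ that meets $x$ belongs to $E(x)$ or meets a member of $U(x)$;
\item $\sum_{x\in X}(|U(x)|+|E(x)|)\leq5(3\ell+3)^{d-1}(|X|+|Y|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=1$, regard intervals as sets of integers. Let $E(x)$ consist of the members of $Y$ that meet $x$ and no earlier member of $X$. These sets are disjoint, so their total size is at most $|Y|$.

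Process $X$ in order, and let each $x$ paint its integers with colour $x$, overwriting earlier colours. A \emph{run} is a maximal set of consecutive integers of the same colour. Just before $x$ is processed, define $U(x)$ to consist of the colours of the runs that meet $x$, together with the colours of the nearest painted integers to the left and to the right of $x$, if these exist.

If $y\notin E(x)$ meets $x$, then $y$ contains a painted integer. Hence it contains a painted integer of $x$, or one of the two nearest painted integers outside $x$. This gives (b). If $x$ meets $t$ runs, then painting $x$ replaces them by at most three runs. The number of runs starts at zero and is never negative, so the sum of $t$ over all $x$ is at most $3|X|$. Thus $\sum_x|U(x)|\leq5|X|$.

Now let $d\geq2$, and let $I(z)$ be the projection of a box $z$ to the last axis. Split each $I(z)$ into at most $2\ell+2$ dyadic intervals of integers, its \emph{pieces}. For every dyadic interval $D$ form the two pairs of families
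\begin{align*}
&\big(\{x\in X: D\text{ is a piece of }I(x)\},\ \{y\in Y:\min I(y)\in D\}\big),\\
&\big(\{x\in X:\min I(x)\in D\},\ \{y\in Y: D\text{ is a piece of }I(y)\}\big).
\end{align*}
Two intervals meet if and only if one contains the left endpoint of the other. So $I(x)$ meets $I(y)$ if and only if $x\in X'$ and $y\in Y'$ for one of these pairs $(X',Y')$. Each $x$ lies in at most $3\ell+3$ of the families $X'$, and each $y$ in at most $3\ell+3$ of the families $Y'$.

Apply the induction hypothesis to the first $d-1$ coordinates of each pair $(X',Y')$, and take the unions of the resulting sets. Properties (a) and (c) are immediate. Property (b) holds because every member of $X'$ meets every member of $Y'$ in the last coordinate.
\end{proof}

\begin{theorem}\label{thm:box-upper}
Every $n$-vertex graph in $\cB_d$ has functionality at most $20d\,(3\lceil\log_2 2n\rceil+3)^{d-1}$.
\end{theorem}

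\begin{proof}
Only the order of the coordinates on each axis matters, so we may assume that the corners lie in $\{0,\dots,2^\ell-1\}^d$ with $\ell=\lceil\log_22n\rceil$. Apply Lemma~\ref{lem:cover} with $X$ and $Y$ both equal to the family of all boxes. Do this for $2d$ orders: on each axis, by increasing right endpoint and by decreasing left endpoint. Let $S(x)$ be the union of all the resulting sets $U(x)$ and $E(x)$, with $x$ removed. By (c), the average of $|S(x)|$ is at most $20d(3\ell+3)^{d-1}$.

Suppose that $y,y'\notin S(x)\cup\{x\}$, where $y$ meets $x$ and $y'$ does not. On some axis $y'$ lies entirely to one side of $x$, say to the right. In the order by increasing right endpoint on this axis, $y'$ misses every box preceding $x$. By (a) and (b), $y$ meets such a box $u\in S(x)$, and so $u$ distinguishes $\{y,y'\}$. By Observation~\ref{obs:pairs}, every $x$ is a function of $S(x)$.
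\end{proof}

\subsection{Translates of a Polygon}

\begin{theorem}\label{thm:polygon}
If $K\subset\R^2$ is a convex polygon, then $\cT(K)$ has bounded functionality.
\end{theorem}

\begin{proof}
Write $B=K-K=\{z:\varphi_i(z)\leq1\text{ for all }i\in\mathbb Z_r\}$, where the linear functionals $\varphi_i$ correspond to the $r\geq4$ sides of $B$ in cyclic order. Non-consecutive sides are disjoint. By compactness there is $\delta>0$ such that, for each $z\in B$, at most two indices $l$ satisfy $\varphi_l(z)>1-\delta$, and if there are two then they are consecutive. Tile the plane with congruent half-open squares so small that every $\varphi_i$ varies by less than $\delta$ on each of them.

Consider a graph in $\cT(K)$. Let $Z$ be a square containing the largest number $m$ of vertices, and let $X$ be the set of these vertices. Let $Y$ be the set of vertices $y$ for which $y+B$ meets $Z$. It contains all neighbours of $X$, and $|Y|\leq Cm$ for an integer $C$ depending only on $K$. By the choice of the squares, each $y\in Y$ has a \emph{type} $i\in\mathbb Z_r$ such that
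\begin{equation}\label{eq:type}
\varphi_l(u-y)\leq1\qquad\text{for all }u\in X\text{ and all }l\notin\{i,i+1\}.
\end{equation}
If $m\leq4r^2$, then the vertices of $X$ have degree at most $4Cr^2$ and we are done. So assume $m>4r^2$, and put $w=4Cr^2$.

For each $i$, list $Y$ in increasing order of $\varphi_i$. For $u\in X$, the vertices $y\in Y$ with $\varphi_i(u-y)>1$ form an initial segment of this list. Let $c_i(u)$ be its length and let $s_i(u)=\lfloor c_i(u)/w\rfloor$. Then $s_i(u)$ is a non-decreasing function of $\varphi_i(u)$, and it takes at most $N:=m/(4r^2)+1$ values. Let $E_i(u)$ be the set of vertices in positions $s_i(u)w+1,\dots,(s_i(u)+1)w$ of the list. For $x,u\in X$ and $y\in Y\setminus E_i(x)$ we have
\begin{align}
\varphi_i(x-y)\leq1\text{ and }s_i(u)\leq s_i(x)&\ \Longrightarrow\ \varphi_i(u-y)\leq1,\label{eq:in}\\
\varphi_i(x-y)>1\text{ and }s_i(u)\geq s_i(x)&\ \Longrightarrow\ \varphi_i(u-y)>1.\label{eq:out}
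\end{align}
Call $u\in X\setminus\{x\}$ an \emph{$(i,j)$-helper} for $x$ if
\[
s_i(u)\leq s_i(x),\qquad s_{i+1}(u)\leq s_{i+1}(x),\qquad s_j(u)\geq s_j(x).
\]

\begin{claim}\label{clm:helper}
For all $i,j\in\mathbb Z_r$, at most $2N$ vertices of $X$ have no $(i,j)$-helper.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:helper}]
If $j\in\{i,i+1\}$, then of any two vertices with the same value of $s_j$, one is a helper for the other. This gives the bound $N$.

Otherwise put $(f_1,f_2,f_3)=(-\varphi_i,-\varphi_{i+1},\varphi_j)$ and $(\sigma_1,\sigma_2,\sigma_3)=(-s_i,-s_{i+1},s_j)$. Then $\sigma_l$ is a non-decreasing function of $f_l$, and $u\ne x$ is a helper for $x$ exactly when $\sigma_l(u)\geq\sigma_l(x)$ for all $l$.

Write $\varphi_j=\alpha\varphi_i+\beta\varphi_{i+1}$. If $\alpha,\beta\geq0$, then $\varphi_j$ would be maximised on $B$ at the common vertex of sides $i$ and $i+1$, which does not lie on side $j$. So, by symmetry, assume $\beta<0$. If $\alpha\leq0$ then $f_3=|\alpha|f_1+|\beta|f_2$, and if $\alpha>0$ then $f_2=(f_3+\alpha f_1)/|\beta|$. After renumbering, we may therefore assume that $f_3$ is a non-negative combination of $f_1$ and $f_2$.

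Now any $u\neq x$ with $f_1(u)\geq f_1(x)$ and $f_2(u)\geq f_2(x)$ is a helper for $x$. Hence the vertices without a helper can be listed with $f_1$ increasing and $f_2$ decreasing. Along this list the pair $(\sigma_1,\sigma_2)$ takes at most $2N$ values. No value is taken twice: of two vertices with the same $\sigma_1$ and $\sigma_2$, one is a helper for the other.
\end{proof}

Since $2r^2N=m/2+2r^2<m$, some $x\in X$ has an $(i,j)$-helper $u_{ij}$ for all $i,j$. Let $S$ consist of these helpers and the sets $E_i(x)$, with $x$ removed. Then $|S|\leq r^2+rw$.

Let $y,y'\notin S\cup\{x\}$, where $y$ is adjacent to $x$ and $y'$ is not, and let $i$ be the type of $y$. By \eqref{eq:type} and \eqref{eq:in}, $y$ is adjacent to $u_{ij}$ for every $j$. If $y'\notin Y$, then $y'$ is adjacent to none of the helpers. If $y'\in Y$, choose $j$ with $\varphi_j(x-y')>1$; by \eqref{eq:out}, $y'$ is not adjacent to $u_{ij}$. In both cases a vertex of $S$ distinguishes $\{y,y'\}$, so $x$ is a function of $S$.
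\end{proof}

\subsection{Unit Disks}

\begin{lemma}\label{lem:local}
Let $X$ be a set of at least two vertices of a graph $G$, and suppose that the family $\mathcal F=\{N(y)\cap X:y\notin X\}$ has VC-dimension at most $D$. Let $Y$ be the set of vertices outside $X$ that have both a neighbour and a non-neighbour in $X$. Then some $x\in X$ is a function of at most $|X|+(D+2)|Y|/|X|$ vertices.
\end{lemma}

\begin{proof}
Orient the one-inclusion graph of $\mathcal F$ as in Lemma~\ref{lem:haussler}, and then reverse all edges leaving $\emptyset$ or $X$. These two sets are not adjacent, so they now have out-degree zero. Every other set has out-degree at most $D+2$.

For $x\in X$, let $E(x)$ be the set of $y\notin X$ such that $N(y)\cap X$ is the tail of an edge with direction $x$. Then $\sum_{x}|E(x)|\leq(D+2)|Y|$. Suppose that a pair is distinguished by $x$ and not broken by any vertex of $X\setminus\{x\}$. Its two members lie outside $X$, and their neighbourhoods in $X$ differ exactly in $x$. So one of them lies in $E(x)$. Thus $x$ is a function of $(X\setminus\{x\})\cup E(x)$, and we choose $x$ with $E(x)$ smallest.
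\end{proof}

\begin{theorem}\label{thm:disk-upper}
Every $n$-vertex unit disk graph has functionality $O(n^{1/3})$.
\end{theorem}

\begin{proof}
Represent the graph by points that are adjacent when their distance is at most $1$. After a slight scaling, no distance equals $1$. Apply Lemma~\ref{lem:cutting} with $r=n^{1/3}$ to the unit circles centred at the vertices. The closure of one of the open sets contains $\Omega(n^{1/3})$ vertices. Choose a set $X$ of $\Theta(n^{1/3})$ of them, where $|X|\geq2$ if $n$ is large.

If $y$ has a neighbour and a non-neighbour in $X$, then its circle meets the open set, as that set is connected. So there are $O(n^{2/3})$ such vertices $y$. Disks have VC-dimension $3$, and Lemma~\ref{lem:local} completes the proof.
\end{proof}

\section{Lower Bounds via Pillars}\label{sec:pillars}

A \emph{pillar} in $\R^d$ is a set $Q\times(-\infty,t]$, where the \emph{base} $Q$ is a box in $\R^{d-1}$ and $t$ is the \emph{top}. Two pillars meet if and only if their bases meet. A point \emph{splits} a pair of pillars if it lies in exactly one of them, and a pillar \emph{splits} a pair of points if it contains exactly one of them.

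\subsection{The Configuration}

\begin{proposition}\label{prop:config}
Fix $d\geq2$. Let $h\geq2$ and $m=\binom{h+d-2}{d-1}$. There are a set $P$ of points and a set $R$ of pillars in $\R^d$, with $|P|+|R|\leq h^{O(h)}$, and a partition of $R$ into pairs called \emph{couples}, such that:
\begin{enumerate}[(P1)]
\item every point splits $m$ couples, of which each other point splits at most one;
\item every pillar splits $m$ disjoint pairs of points, of which each other pillar splits at most two;
\item no pillar meets exactly one member of a couple to which it does not belong;
\item no point lies on the hyperplane spanned by a facet of a pillar.
\end{enumerate}
\end{proposition}

\begin{proof}
There are two kinds of points, \emph{net points} and \emph{top points}, and two kinds of pillars, \emph{cell pillars} and \emph{strips}. Net points will split couples of cell pillars, cell pillars will split pairs of top points, top points will split couples of strips, and strips will split pairs of net points.

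Put $M=(3m)^{2^{d-2}}$ and choose a prime $q$ with $26m^4+M\leq q\leq2(26m^4+M)$. Then $d\leq q\leq h^{O(1)}$. In the course of the construction we choose finitely many pairwise distinct real numbers called \emph{sites}, which serve as first coordinates. We also use a number $\eps>0$, which is chosen last and is sufficiently small in terms of all other choices.

\paragraph{Step 1: the net.}
Identify $\mathbb F_q$ with $\{0,\dots,q-1\}$. For a polynomial $f\in\mathbb F_q[X]$ of degree less than $h$ and for $i\in[d]$, write $f=\sum_{j<h}c_{ij}(X-i)^j$. The \emph{net point} of $f$ is the point of $(0,1)^d$ with $i$-th coordinate
\[
\sum_{j<h}c_{ij}\,q^{-j-1}+\tfrac12q^{-h}.
\]
There are $q^h$ net points. An \emph{elementary box of shape} $a\in\{0,\dots,h-1\}^d$ is a subset of $[0,1)^d$ of the form $\prod_i[u_iq^{-a_i},(u_i+1)q^{-a_i})$ with integers $u_i$. Membership in such a box prescribes $f$ modulo $\prod_i(X-i)^{a_i}$. So the box contains at most one net point if $\sum_ia_i\geq h$.

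A \emph{cell} is an elementary box with $\sum_ia_i=h-1$. There are $m$ such shapes, so there are $mq^{h-1}$ cells, and every point of $[0,1)^d$ lies in exactly $m$ of them. Two distinct cells that meet have different shapes, and their intersection is an elementary box with $\sum_ia_i\geq h$. Therefore
\begin{equation}\label{eq:net}
\text{two distinct cells share at most one net point.}
\end{equation}
Call a number in $(0,1)$ \emph{safe} if its distance from every multiple of $q^{1-h}$ exceeds $q^{-h}/3$. All coordinates of net points are safe.

\paragraph{Step 2: cell pillars.}
Shrink each cell $C$ to a closed box $\widehat C$ by moving every facet inwards by a positive amount less than $q^{-h}/3$. Do this so that, on each axis, all the resulting facet coordinates are distinct. The two on the first axis are sites. A point with safe coordinates lies in $C$ if and only if it lies in the interior of $\widehat C$.

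Write $\widehat C=Q\times[t^-,t^+]$. The couple of $C$ consists of the \emph{cell pillars} $Q\times(-\infty,t^-]$ and $Q\times(-\infty,t^+]$. Every point of $C$ with safe coordinates splits this couple, and every point that splits it lies in $C$.

\paragraph{Step 3: top points.}
For each cell pillar $Q\times(-\infty,t]$, choose safe sites $\beta_1<\dots<\beta_{2m}$ in the first side of $Q$. Choose also a vector $z$ of $d-2$ safe numbers in the remaining sides of $Q$. The \emph{top points} of the pillar are
\[
b_i=(\beta_i,\;z,\;t+(-1)^i\eps),\qquad i\in[2m].
\]
In total there are $T=4m^2q^{h-1}$ top points. Since $t$ is not a multiple of $q^{1-h}$, the cells containing a top point do not depend on $\eps$.

\paragraph{Step 4: groups of net points.}
Discard every net point that shares two cells with some top point. By \eqref{eq:net}, we discard at most $T\binom m2\leq2m^4q^{h-1}$ net points.

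The intervals $[uq^{1-h},(u+1)q^{1-h})$ on the first axis divide $[0,1)^d$ into $q^{h-1}$ \emph{slabs}. A \emph{group} is a sequence $p_1,\dots,p_{3m}$ of distinct remaining net points in a common slab that is monotone in each of the coordinates $2,\dots,d$. Any $M$ remaining points in a slab contain a group: sort them by the second coordinate and apply the Erd\H{o}s--Szekeres theorem $d-2$ times. Choosing groups greedily, we find at least
\[
\frac{(q-2m^4-M)\,q^{h-1}}{3m}\geq8m^3q^{h-1}=2mT
\]
disjoint groups. Give each group a safe site $\gamma$ in the interval of its slab.

Allot $2m$ groups to each top point, using no group twice. If the top point has site $\beta$, then at least $m$ of its groups have their sites on the same side of $\beta$. Keep $m$ such groups, and drop all net points that are not in a kept group.

In each kept group, change the first coordinate of $p_i$ to $\gamma-2\eps$, $\gamma$ or $\gamma+2\eps$ according as $i\equiv1$, $2$ or $0\pmod3$. The moved points still have safe coordinates and lie in the same cells as before. We continue to call them net points. The set $P$ consists of these points and the top points.

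\paragraph{Step 5: strips.}
For a top point with site $\beta$ and each of its kept groups with site $\gamma$, let $J$ be the closed interval between $\beta$ and $\gamma$. Add the couple of \emph{strips}
\[
(J\pm\eps)\times[-1,2]^{d-2}\times(-\infty,2].
\]
The set $R$ consists of the cell pillars and the strips. We have
\[
|P|+|R|\leq q^h+T+2mq^{h-1}+2mT\leq2q^h=h^{O(h)}.
\]

\paragraph{Verification of (P1).}
A net point splits the couples of its $m$ cells. Another point that splits two of them would share two cells with it. This is excluded for net points by \eqref{eq:net}, and for top points by the discarding in Step 4.

A top point $b$ with site $\beta$ splits its $m$ couples of strips. A point splits the couple given by $\beta$ and $\gamma$ only if its first coordinate is within $\eps$ of $\beta$ or $\gamma$. Such a point is $b$ itself or belongs to the group with site $\gamma$. So every point other than $b$ splits at most one of these couples.

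\paragraph{Verification of (P2).}
A cell pillar splits the $m$ pairs $\{b_{2i-1},b_{2i}\}$ of its top points. Any other pillar has a different top. So the indices of the points $b_i$ that it contains form a (possibly empty) interval, and it splits at most two of the pairs.

Now consider the two strips of a group $p_1,\dots,p_{3m}$ with site $\gamma$. The strip with an end at $\gamma-\eps$ splits the $m$ pairs $\{p_{3i-2},p_{3i-1}\}$, and the strip with an end at $\gamma+\eps$ splits the $m$ pairs $\{p_{3i-1},p_{3i}\}$. Neither splits any of the pairs of the other. The first side of any further pillar contains all or none of $\gamma-2\eps,\gamma,\gamma+2\eps$. Since the group is monotone in the other coordinates, the indices of the points $p_i$ in that pillar form an interval. So it splits at most two of the pairs of each strip.

\paragraph{Verification of (P3) and (P4).}
The two pillars of a cell have the same base. The bases of the two strips of a couple differ only by a shift of $2\eps$ along the first axis, and the ends of their first sides are within $\eps$ of two sites $\beta$ and $\gamma$. The only other pillars with an end near $\beta$ or $\gamma$ are strips of the same top point. These extend to the same side of $\beta$, so they meet both strips. This proves (P3).

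Property (P4) holds because safe numbers are not facet coordinates of cell pillars, sites are distinct, tops of cell pillars are distinct, and $\eps$ is small.
\end{proof}

\begin{remark}\label{rem:flex}
Each couple has a \emph{core} interval whose endpoints are sites: the first side of $\widehat C$, or the interval $J$. The first side of each pillar is the core of its couple, shifted by $0$ or $\pm\eps$. If two cores share an endpoint, then it is the left endpoint of both or the right endpoint of both. The conditions imposed on the sites are open. We may therefore move all sites by any sufficiently small amounts, and afterwards take $\eps$ as small as we like.
\end{remark}

\begin{lemma}\label{lem:realise}
Let $P,R,m$ be as in Proposition~\ref{prop:config}. Let $G$ be a graph on $P\cup R$ in which a point is adjacent exactly to the pillars containing it, apart from edges inside $P$. Suppose that $P$ is a clique or an independent set, and that no pillar distinguishes a couple. Then $\fun(G)\geq m/2$.
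\end{lemma}

\begin{proof}
Of the couples that (P1) assigns to a point, each other point breaks at most one, and each pillar breaks at most the one it belongs to. Of the pairs that (P2) assigns to a pillar, each other pillar breaks at most two, and each point breaks at most the one it belongs to. Apply Observation~\ref{obs:witness}.
\end{proof}

\subsection{Drawing the Configuration}

\begin{lemma}\label{lem:draw}
Each of the following classes contains a graph satisfying the hypotheses of Lemma~\ref{lem:realise}, for every $h\geq 2$:
\begin{enumerate}[(a)]
\item $\cB_d$ for $d\geq2$, using the configuration in $\R^d$;
\item $\cH(K)$ for a polygon $K\subset\R^2$, using the configuration in $\R^2$;
\item $\cT(K)$ for a polytope $K\subset\R^d$ with $d\geq3$, using the configuration in $\R^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Cut off the pillars below height $-1$ and replace the points by tiny cubes. The hypotheses follow from (P3) and (P4).

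\medskip
(b) Choose coordinates so that $K$ lies in the closed lower half-plane and meets the horizontal axis in the side $[0,1]\times\{0\}$. For an interval $I=[\alpha,\alpha']$ and $t\in\R$, let
\[
K(I,t)=(\alpha,t)+(\alpha'-\alpha)K
\]
be the homothet with top side $I\times\{t\}$. Call two convex bodies \emph{stable} if they are disjoint or their interiors meet. Small translations do not change whether stable bodies meet.

We first arrange that $K(I,0)$ and $K(I',0)$ are stable for all cores $I,I'$. If $I$ and $I'$ share an endpoint, then they overlap in a segment by Remark~\ref{rem:flex}, so the interiors of the bodies meet.

Otherwise $I$ and $I'$ involve four distinct sites. Shift $I'$ by $s$. The bodies fail to be stable exactly when $(s,0)$ lies on the boundary of $K(I,0)-K(I',0)$. The horizontal axis passes through the interior of this convex body, so this happens for only two values of $s$. By Fubini's theorem, the bad positions of the sites have measure zero. We avoid them by moving the sites slightly.

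Now choose $\eps$ small, and then $\delta>0$ small. Represent the pillar $I\times(-\infty,t]$ by $K(I,\delta t)$, and move each point $(p_1,p_2)$ to $(p_1,\delta p_2)$. By stability, whether two of these homothets meet depends only on the cores of their couples. So no pillar distinguishes a couple.

By (P4) we have $p_1\notin\partial I$ and $p_2\neq t$. If $p_2>t$, the moved point lies above the homothet. If $p_1\notin I$, then $(p_1,0)\notin K(I,0)$, so the moved point lies outside $K(I,\delta t)$ for small $\delta$. If $p_1\in I$ and $p_2<t$, it lies just below an inner point of the top side, and so in the interior of $K(I,\delta t)$. Finally, replace the points by tiny, pairwise disjoint homothets.

\medskip
(c) Let $F$ be a facet of the polytope $B=K-K$, lying on the hyperplane $\varphi_3=1$, where $\varphi_3\leq1$ on $B$. Let $v$ be a point in the relative interior of a $(d-3)$-dimensional face of $F$. This face lies in exactly two facets of $F$. So there are functionals $\varphi_1,\varphi_2$, with $\varphi_1,\varphi_2,\varphi_3$ linearly independent, having the following property. For small $z$ with $\varphi_3(z)=0$, the point $v+z$ lies in $F$ if and only if $\varphi_1(z),\varphi_2(z)\leq0$, and it lies in the relative interior of $F$ if both inequalities are strict.

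Choose vectors $e_1,e_2,e_3$ with $\varphi_i(e_i)=1$ and $\varphi_i(e_j)=0$ for $i\neq j$, and put
\[
L(a_1,a_2,a_3)=\eta\,(a_1e_1+a_2e_2+\delta a_3e_3).
\]
Given finitely many vectors $a$ with non-zero entries, choose $\eta>0$ small and then $\delta>0$ small. We claim that $v+L(a)\in B$ if and only if all entries of $a$ are negative. If $a_3>0$, then $\varphi_3(v+L(a))>1$. If $a_1>0$ or $a_2>0$, then $v+L(a_1,a_2,0)$ lies outside the closed set $B$, and so does the nearby point $v+L(a)$. If all entries are negative, then $v+L(a_1,a_2,0)$ is in the relative interior of $F$, and the last term moves it into $B$.

Place the point $(p_1,p_2)$ at $v+L(p_1,-p_1,p_2)$, and the pillar $[\alpha,\alpha']\times(-\infty,t]$ at $L(\alpha',-\alpha,t)$. The difference of these positions is
\[
v+L(p_1-\alpha',\;\alpha-p_1,\;p_2-t).
\]
By (P4) and the claim, it lies in $B$ exactly when the pillar contains the point. Since $\eta$ is small and $0$ is an interior point of $B$, both $P$ and $R$ are cliques.
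\end{proof}

\section{Lower Bounds via Doubling}\label{sec:doubling}

\begin{lemma}\label{lem:double}
Let $H$ be a graph in which any two vertices have at most two common neighbours. Let $G$ be a graph whose vertex set is partitioned into pairs, called \emph{clusters}, one for each vertex of $H$. Suppose that for any two distinct clusters $A,A'$, the number of vertices of $A$ that distinguish $A'$ is one if $A,A'$ are adjacent in $H$, and zero otherwise. If every vertex of $G$ distinguishes at least $m$ clusters, then $\fun(G)\geq m/3$.
\end{lemma}

\begin{proof}
Assign to a vertex $v\in A$ some $m$ clusters that it distinguishes. The other vertex of $A$ breaks none of them. A vertex of a cluster $A'\neq A$ belongs to at most one of them. It distinguishes at most two, as these must be common neighbours of $A$ and $A'$ in $H$. Apply Observation~\ref{obs:witness}.
\end{proof}

In both applications, the adjacencies along an edge of $H$ come from comparing the numbers $0,1$ with the numbers $\theta,\theta+1$. A vertex distinguishes the other cluster exactly when its number lies between the two numbers of that cluster.

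\begin{observation}\label{obs:interlace}
If $0<\theta<1$, then $\theta$ and $1$ are the only numbers among $0,1,\theta,\theta+1$ that lie between the two members of the other pair. If $-1<\theta<0$, then $0$ and $\theta+1$ are the only ones.
\end{observation}

So each of the two vertices of a cluster distinguishes many clusters, provided that both signs of $\theta$ occur often.

\subsection{Bodies That Are Not Polygons}

A boundary point of a planar convex body is \emph{smooth} if it has a unique supporting line. All but countably many boundary points are smooth.

\begin{lemma}\label{lem:generic}
Let $B\subset\R^2$ be a convex body, symmetric about the origin, that is not a polygon. For every $k$ there are smooth points $b_1,\dots,b_k\in\partial B$, with pairwise non-parallel outer normals $n_1,\dots,n_k$, such that $\sum_i\sigma_ib_i\notin\partial B$ whenever $\sigma\in\{-1,0,1\}^k$ has at least two non-zero entries.
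\end{lemma}

\begin{proof}
We first show that, for $s\neq0$, the set $\{b\in\partial B:b+s\in\partial B\}$ is covered by finitely many lines. Choose coordinates in which $s$ points vertically upwards, and write
\[
B=\{(t,y):t\in I,\ g(t)\leq y\leq f(t)\}
\]
with $g$ convex and $f$ concave. The points $b$ above the two endpoints of $I$ lie on two lines. Any other point $b$ of the set is $(t,g(t))$ with $f(t)-g(t)=|s|$. As $f-g$ is concave, this equation holds at no more than two points, or on an interval. On such an interval $g$ is both convex and concave, hence affine.

We choose the points one at a time, ensuring also that $\sum_i\sigma_ib_i\neq0$ for $\sigma\neq0$. Let $\Sigma$ be the set of signed sums of the points chosen so far. Since $\Sigma$ and $B$ are symmetric, it suffices for the next point $b$ to be smooth and to satisfy three conditions: $b\notin\Sigma$; $b+s\notin\partial B$ for all $s\in\Sigma\setminus\{0\}$; and $b$ lies on no supporting line with normal $\pm n_i$ for an earlier index $i$.

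The points that violate these conditions are covered by finitely many lines. These lines do not cover $\partial B$, as $B$ is not a polygon. The uncovered part of $\partial B$ is relatively open, so it is uncountable and contains a smooth point.
\end{proof}

\begin{theorem}\label{thm:curved}
Let $B$ be as in Lemma~\ref{lem:generic} and let $k\geq2$ be even. There are $2^{k+1}$ points in the plane such that the graph joining $x$ and $y$ when $x-y\in B$ has functionality at least $k/6$.
\end{theorem}

\begin{proof}
Take $b_i$ and $n_i$ from Lemma~\ref{lem:generic}. Choose $u$ orthogonal to no $n_i$, and choose $u'$ linearly independent of $u$. The ratios $\langle n_i,u'\rangle/\langle n_i,u\rangle$ are distinct, because the normals are pairwise non-parallel. Let $\mu$ be a number with exactly $k/2$ of these ratios on each side, and put $\tau=\lambda(u'-\mu u)$ for a small $\lambda>0$. Then the numbers
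\[
\theta_i=\frac{\langle n_i,\tau\rangle}{\langle n_i,u\rangle}
\]
are non-zero and lie in $(-1,1)$, and exactly half of them are positive.

Let $H$ be the hypercube on the subsets of $[k]$. The cluster of $S\subseteq[k]$ consists of the two points $\sum_{i\in S}b_i+\eta y$, where $\eta>0$ is small and the \emph{offset} $y$ ranges over $\{0,u\}$ if $|S|$ is even, and over $\{\tau,\tau+u\}$ if $|S|$ is odd.

Suppose that $S\neq S'$ are not adjacent in $H$. Then $\sum_{i\in S}b_i-\sum_{i\in S'}b_i\notin\partial B$, so all four pairs between their clusters are edges, or none is.

Suppose that $S'=S\cup\{i\}$ with $i\notin S$. The points with offsets $y'$ and $y$ in these clusters differ by $b_i+\eta(y'-y)$. Since $b_i$ is smooth and $\langle n_i,y'-y\rangle\neq0$, this lies in $B$ exactly when $\langle n_i,y'\rangle<\langle n_i,y\rangle$. After division by $\langle n_i,u\rangle$, we are comparing $0,1$ with $\theta_i,\theta_i+1$.

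By Observation~\ref{obs:interlace}, the hypotheses of Lemma~\ref{lem:double} hold with $m=k/2$.
\end{proof}

\subsection{Unit Disks}

\begin{theorem}\label{thm:disk-lower}
For every large $k$ there is a unit disk graph with $O(k^3)$ vertices and functionality at least $k/12$.
\end{theorem}

\begin{proof}
Let $H$ be the incidence graph between the points $(a,b)$ and the lines $y=sx+t$, where $a,s$ are integers in $[-k,k]$ and $b,t$ are integers in $[-k^2,k^2]$. Any two vertices of $H$ have at most one common neighbour.

Every point $(a,b)$ lies on at least $k$ of the lines. Indeed, there are at least $k$ slopes $s$ with $sab\geq0$, and for these $|b-sa|\leq k^2$. Similarly, every line contains at least $k$ of the points.

For each point $p$, choose a half-integer $\mu_p\in[-k,k]$ with at least $\lfloor k/2\rfloor$ slopes of lines through $p$ on each side of it. Choose also a sign $\rho_p$, independently and uniformly at random. For a line $\ell$ of slope $s$ put
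\[
\theta(p,\ell)=\frac{\rho_p(s-\mu_p)}{4k},\qquad\text{so that }0<|\theta(p,\ell)|\leq\tfrac12.
\]
At every point, each sign of $\theta$ occurs on at least $k/4$ edges of $H$. At a fixed line, the signs on the edges are independent and uniform. By Hoeffding's inequality, the probability that one of them occurs fewer than $k/4$ times is at most $2e^{-k/8}$. There are $O(k^3)$ lines, so we can fix the $\rho_p$ such that each sign occurs at least $k/4$ times at every vertex of $H$.

Put $\eta=1/4$. Replace the line $y=sx+t$ by the two lines of slope $s$ with intercepts $t$ and $t+\eta$. Replace the point $p=(a,b)$ by the two points $(a',b')$ and $(a',b'+\eta)$, where
\[
a'=a-\frac{\eta\rho_p}{4k},\qquad b'=b-\frac{\eta\rho_p\mu_p}{4k}.
\]
Then $b'-sa'-t=(b-sa-t)+\eta\,\theta(p,\ell)$. Let $G$ be the graph in which the new points form a clique, the new lines form a clique, and a point is adjacent to a line if it lies below it.

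If $p\notin\ell$, then $|b-sa-t|\geq1$, so both new points lie strictly on the same side of both new lines. If $p\in\ell$, we are comparing $\theta(p,\ell),\theta(p,\ell)+1$ with $0,1$. By Observation~\ref{obs:interlace} and Lemma~\ref{lem:double}, $\fun(G)\geq k/12$.

It remains to draw $G$ with unit disks. For small $\delta>0$, place a new point $(a,b)$ at $(\delta a,\,1+\delta^2(b-a^2/2))$, and a new line $y=sx+t$ at $(\delta s,\,\delta^2(t+s^2/2))$. The squared distance between these positions is
\[
1+2\delta^2(b-sa-t)+O(\delta^4).
\]
No new point lies on a new line, so for small $\delta$ the distance is at most $1$ exactly when the point lies below the line. Each of the two families has diameter $O(\delta)$ and so forms a clique.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

A graph with fewer than $n$ vertices in one of our classes can be extended to $n$ vertices by adding further objects, and this does not decrease its functionality. In Proposition~\ref{prop:config} we can take $h=\Theta(\log n/\log\log n)$ while keeping $|P|+|R|\leq n$, and then $m=\Theta(h^{d-1})$.

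\begin{proof}[Proof of Theorem~\ref{thm:boxes}]
The upper bound is Theorem~\ref{thm:box-upper}. The lower bound follows from Lemmas~\ref{lem:realise} and~\ref{lem:draw}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disks}]
Combine Theorems~\ref{thm:disk-upper} and~\ref{thm:disk-lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $d=1$ both classes consist of interval graphs, which have bounded functionality by \cite{DLMSZ23} or by Theorem~\ref{thm:box-upper}. Let $d\geq2$.

Suppose that $K$ is not a polytope. Then neither is $B=K-K$. So some plane $\Pi$ through the origin meets $B$ in a set that is not a polygon; for $d\geq3$ this is Theorem~\ref{thm:klee}. Apply Theorem~\ref{thm:curved} to $B\cap\Pi$, placing all points in $\Pi$. This gives $n$-vertex graphs of functionality $\Omega(\log n)$ in $\cT(K)\subseteq\cH(K)$.

Suppose that $K$ is a polytope and $d\geq3$. Lemmas~\ref{lem:realise} and~\ref{lem:draw}(c) give the lower bound $\Omega(\log n/\log\log n)$ for $\cT(K)$, and hence for $\cH(K)$.

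Finally, suppose that $d=2$ and $K$ is a polygon. Then $\cT(K)$ has bounded functionality by Theorem~\ref{thm:polygon}, while Lemmas~\ref{lem:realise} and~\ref{lem:draw}(b) give the lower bound $\Omega(\log n/\log\log n)$ for $\cH(K)$.
\end{proof}

\section{Conclusions}

Among the classes given by translates or homothets of a convex body, only intervals and translates of polygons have bounded functionality. Every other class has functionality $\Omega(\log n/\log\log n)$, so there is a gap just above the bounded range. The clearest remaining question is the exact order for rectangles.

\begin{problem}
Is $\fun_{\cB_2}(n)=O(\log n/\log\log n)$?
\end{problem}

Our lower bound loses its factor $\log\log n$ because the base $q$ of the net has to pay for the three other links of the cycle. In the upper bound, one could try replacing dyadic intervals by intervals from a tree of larger degree, as Chan and Har-Peled \cite{CH23} do for incidences. This reduces the number of levels but increases the number of pieces of each interval. We do not know how to avoid the second effect for the orders that occur in the proof of Theorem~\ref{thm:box-upper}.

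It would also be interesting to know which rates of growth occur for translates of a planar body. Polygons give $\Theta(1)$, the disk gives $\Theta(n^{1/3})$, and Theorem~\ref{thm:curved} gives $\Omega(\log n)$ for every body that is not a polygon. We do not know whether some body has functionality $\Theta(\log n)$.

\end{document}
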